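\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}_{+}}
\newcommand{\Cpb}{\overline{\mathbb{C}}_{+}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{algorithm}{Algorithm}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Synchronizability of coupled linear systems and the multiplicity of imaginary eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
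A single linear feedback law is sought that synchronizes identical output-coupled linear systems over every connected directed graph. The decisive quantity is shown to be $\mu$, the largest algebraic multiplicity of an imaginary eigenvalue of the system matrix. For fully actuated systems, a dynamic law exists if and only if the systems are detectable, have no exponentially growing mode, and have at least $\mu$ independent outputs. This follows from a necessary and sufficient condition obtained for arbitrary multi-input multi-output systems. A static gain is constructed whenever the output matrix is injective on the generalized eigenspace of each imaginary eigenvalue. Hence $\mu$ is also the least number of outputs for a static gain, and almost any $\mu$ outputs will do. For $\mu\leq 2$ the static problem is solved completely. The solution shows that static gains are strictly weaker than dynamic laws.
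\end{abstract}

\section{Introduction}
Making identical systems agree through relative measurements is a basic task in the control of networks, with vehicle formations \cite{fax} and coupled oscillators \cite{pecora} as standard examples. For linear systems its difficulty depends on what the designer knows about the network. When a positive lower bound on the coupling strength is known, detectability is enough; see \cite[Thm.~1(d)]{tuna}. Without such a bound one has to enrich the protocol or restrict the systems. Protocols have been enriched by exchanging controller states \cite{scardovi}, by relaying measurements over several hops \cite{hansson}, and by adapting gains online \cite{stoorvogel}. We are concerned with the other option: which systems can be handled by a fixed linear law that sees only the relative outputs?

Tuna \cite{tuna} posed this question for the array
\[
\dot{\mathbf{x}}=(I\otimes A+\Gamma\otimes LC)\mathbf{x},
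\]
where one gain $L$ must work for all connected interconnections $\Gamma$ of all sizes. He proved that such a gain exists if $A$ is neutrally stable and $(C,A)$ is detectable, and also if $A$ has no eigenvalue with positive real part and $C$ has full column rank. He showed that none exists for the double integrator with position output. Tegling, Bamieh and Sandberg \cite{tegling} later found related losses of stability for chains of integrators on growing networks. The closest subsequent work is that of Liu, Saberi and Stoorvogel \cite{liu}. They allow an input matrix and a dynamic law (a \emph{scale-free non-collaborative protocol}), give sufficient conditions, and prove necessity for single-input single-output systems. The different problem in which the graph may also be designed is treated in \cite{xia}. We know of no earlier necessary and sufficient condition that covers systems with several inputs and outputs.

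Let $\mu$ be the largest algebraic multiplicity of an imaginary eigenvalue of $A$, and suppose that $A$ has no eigenvalue with positive real part. Our results are as follows.
\begin{itemize}
\item A dynamic law exists if and only if $(C,A)$ is detectable and $\rank C\geq\mu$. More generally, we characterize all triples $(A,B,C)$ that admit a dynamic law.
\item A static gain exists if $C$ is injective on the generalized eigenspace of each imaginary eigenvalue. This contains both sufficient conditions of \cite{tuna}, and shows that the least number of outputs is exactly $\mu$.
\item For $\mu\leq2$ a rank test decides whether a static gain exists. It shows that the condition for dynamic laws is not sufficient for static ones.
\end{itemize}
For $\mu\geq3$ we decide the static problem for generic $C$, but not for every $C$.

Several classical ideas enter the proofs. Necessity rests on the asymptotics of characteristic loci \cite{postlethwaite}. The static design combines gains of widely separated sizes, as in Fisher and Fuller \cite{fisher}, with the commutation (Darboux) device of exchanging two factors of a product \cite{deift}.

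Section~\ref{sec:notation} fixes notation and Section~\ref{sec:problem} states the results. Feedback laws are constructed in Section~\ref{sec:positive}, and the obstructions are established in Section~\ref{sec:negative}. Section~\ref{sec:dual} records the dual statements.

\section{Notation and definitions}\label{sec:notation}
The open and closed right half planes are $\Cp$ and $\Cpb$. Zero counts as an imaginary number. For $A\in\Real^{n\times n}$ let $\chi_A(s)=\det(sI-A)$. We write $V_\alpha\subset\Complex^n$ for the generalized eigenspace of $A$ at $\alpha$, and put
\[
a(\alpha):=\dim V_\alpha,\qquad Z_k:=\{\alpha\in j\Real: a(\alpha)\geq k\},\qquad \mu:=\max_{\alpha\in j\Real}a(\alpha).
\]
Let $S$ be the sum of the $V_\alpha$ with ${\rm Re}\,\alpha<0$. Let $U$ be the span of $S$ and all eigenvectors belonging to imaginary eigenvalues.

Real matrices act on complex spaces, and a subspace is \emph{real} if it is closed under conjugation. A vector, row or weight attached to $\bar\alpha$ is always taken to be the conjugate of the one attached to $\alpha$. Sums over conjugation-symmetric sets are therefore real.

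An \emph{interconnection} is a matrix $\Gamma=[\gamma_{ik}]\in\Real^{p\times p}$ with nonnegative off-diagonal entries and zero row sums. Its graph has an edge from $i$ to $k$ when $\gamma_{ik}>0$. It is \emph{connected} if some node can be reached from all the others. In that case $0$ is a simple eigenvalue and the other eigenvalues of $-\Gamma$ lie in $\Cp$. Trajectories \emph{synchronize} if their pairwise differences tend to zero.

The order of vanishing of $f$ at $\alpha\in\Complex\cup\{\infty\}$ is $\ord_\alpha f$; it is negative at a pole. A polynomial $\Delta(s,\lambda)$ is \emph{stable} if it has no zero in $\Cpb\times\Cp$. A real rational function $g$ is \emph{positive real} if it is holomorphic with ${\rm Re}\,g\geq0$ on $\Cp$. The imaginary poles of such a function are simple, and $1+\lambda g(s)\neq0$ for $\lambda\in\Cp$ at every other point $s\in\Cpb$. This gives the following test.

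\begin{fact}\label{fact:pr}
Let $\chi$ be a polynomial without roots in $\Cp$, and let $g_1,\ldots,g_r$ be positive real. Suppose that each imaginary $\alpha$ is a pole of exactly $\ord_\alpha\chi$ of the $g_k$. If $\chi(s)\prod_k(1+\lambda g_k(s))$ is a polynomial, then it is stable.
\end{fact}

\section{Problem statement and main theorem}\label{sec:problem}
Given an interconnection $\Gamma\in\Real^{p\times p}$, consider the array
\begin{equation}\label{eq:array}
\dot x_i=Ax_i+Bu_i,\qquad y_i=Cx_i,\qquad z_i=\sum_{k\neq i}\gamma_{ik}(y_k-y_i),
\end{equation}
with $x_i\in\Real^n$ and $y_i\in\Real^m$, under the feedback law
\begin{equation}\label{eq:law}
\dot\xi_i=F\xi_i+Hz_i,\qquad u_i=K\xi_i+Lz_i .
\end{equation}
All matrices are real. The law is \emph{static} if $\xi_i$ is absent.

\begin{definition}
The law \eqref{eq:law} is \emph{synchronizing} if the states $(x_i,\xi_i)$ synchronize for all $p$, all connected $\Gamma$ and all initial conditions. The triple $(A,B,C)$ is \emph{dynamically synchronizable} if such a law exists. The pair $(C,A)$ is \emph{dynamically synchronizable} if $(A,I,C)$ is, and \emph{synchronizable} if $(A,I,C)$ admits a static synchronizing law.
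\end{definition}
The last notion is synchronizability with respect to $\mathcal{G}_{>0}$ in the terminology of \cite{tuna}.

\begin{theorem}\label{thm:main}
The following hold.
\begin{itemize}
\item[(a)] $(C,A)$ is dynamically synchronizable if and only if
\begin{equation}\tag{N}\label{eq:N}
(C,A)\text{ is detectable,}\quad A\text{ has no eigenvalue in }\Cp,\quad \rank C\geq\mu .
\end{equation}
In particular, every synchronizable pair satisfies \eqref{eq:N}.
\item[(b)] $(C,A)$ is synchronizable if $A$ has no eigenvalue in $\Cp$ and $C$ is injective on $V_\alpha$ for each imaginary $\alpha$.
\item[(c)] Let $A$ have no eigenvalue in $\Cp$. If $m<\mu$, no $C\in\Real^{m\times n}$ makes $(C,A)$ synchronizable. If $m\geq\mu$, every $C$ outside a proper algebraic subset of $\Real^{m\times n}$ does.
\item[(d)] Let $\mu\leq2$. Then $(C,A)$ is synchronizable if and only if \eqref{eq:N} holds and
\begin{equation}\label{eq:two}
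\dim C(U+V_\alpha)\geq2\qquad\text{for all }\alpha\in Z_2 .
\end{equation}
\item[(e)] Condition \eqref{eq:N} is not sufficient for synchronizability, and the condition in (b) is not necessary.
\end{itemize}
\end{theorem}

For neutrally stable $A$, the hypothesis of (b) is detectability. It also holds when $C$ has full column rank. Thus (b) contains \cite[Thm.~1(b),(c)]{tuna}. It applies as well to the resonant system $(d^2/dt^2+1)^kr=0$ with the $k$ outputs $r,\dot r,\ldots,r^{(k-1)}$, which for $k\geq2$ satisfies neither earlier condition. By (a), fewer outputs cannot work. Note also that (a) and (d) decide every pair with at most two outputs.

To state the result for triples, put $P(s):=C(sI-A)^{-1}B$. The product of $\chi_A$ with any minor of $P$ is a polynomial. Let $\delta$ be the greatest common divisor of these products over the $\mu\times\mu$ minors, with $\delta=\chi_A$ if $\mu=0$.

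\begin{theorem}\label{thm:triple}
$(A,B,C)$ is dynamically synchronizable if and only if
\begin{itemize}
\item[(i)] $(A,B)$ is stabilizable, $(C,A)$ is detectable, and $A$ has no eigenvalue in $\Cp$;
\item[(ii)] $\rank CB\geq\mu$;
\item[(iii)] $\delta$ has no root in $\Cp$, and no imaginary root of $\chi_A\delta$ has multiplicity greater than $\mu$.
\end{itemize}
In that case $F$ can be chosen Hurwitz.
\end{theorem}

For a single-input single-output system with $A$ not Hurwitz, the conditions amount to stabilizability, detectability, neutral stability, relative degree one and weak minimum phase. That is the case in which necessity was studied in \cite{liu}.

The proofs start by removing the graph. Let
\[
\mathcal A=\begin{bmatrix}A&BK\\0&F\end{bmatrix},\qquad
\mathcal M=\begin{bmatrix}BLC&0\\HC&0\end{bmatrix},\qquad
R(s)=L+K(sI-F)^{-1}H,
\]
and
\begin{equation}\label{eq:Delta}
\Delta(s,\lambda):=\det(sI-\mathcal A+\lambda\mathcal M)=\chi_A(s)\chi_F(s)\det\big(I+\lambda P(s)R(s)\big).
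\end{equation}

\begin{lemma}\label{lem:half}
The law \eqref{eq:law} is synchronizing if and only if $\Delta$ is stable.
\end{lemma}

\begin{proof}
The closed loop has matrix $I\otimes\mathcal A+\Gamma\otimes\mathcal M$. For connected $\Gamma$ it synchronizes if and only if $\mathcal A-\lambda\mathcal M$ is Hurwitz for each nonzero eigenvalue $\lambda$ of $-\Gamma$; see \cite{fax} or \cite[Thm.~1]{xia}. These eigenvalues fill $\Cp$. Indeed, let $\Pi$ be the cyclic shift. For $t_1\geq0$ and $t_2>0$ the interconnection $\Gamma=t_1(\Pi-I)+t_2(\one\one^T/p-I)$ is connected, and $t_1(1-e^{\pm2\pi j/p})+t_2$ are eigenvalues of $-\Gamma$. Any point of $\Cp$ has this form when $p$ is large.
\end{proof}

Nothing changes if only the $x_i$ are required to synchronize. One can delete the part of the filter that is unobservable from $BK$, after which every eigenvector of $\mathcal A-\lambda\mathcal M$ has a nonzero $x$-component.

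We also need the following standard material \cite{vidyasagar,kailath}.

\begin{fact}\label{fact:smith}
The proper real rational functions without poles in $\Cpb$ form a principal ideal domain $\mathcal S$. Hence $P=M_1DM_2$, where $M_i$ and $M_i^{-1}$ have entries in $\mathcal S$, and $D$ is a rectangular diagonal matrix whose nonzero entries $d_1,d_2,\ldots$ satisfy $d_{k+1}/d_k\in\mathcal S$. For $\alpha\in\Cpb\cup\{\infty\}$ let $\Sigma_k(\alpha)$ be the least order at $\alpha$ of a $k\times k$ minor of $P$, with $\Sigma_0=0$. Then $\Sigma_k(\alpha)=\ord_\alpha(d_1\cdots d_k)$, which is convex in $k$. If $(A,B)$ is stabilizable, $(C,A)$ is detectable and $\alpha\in\Cpb$, then $\min_k\Sigma_k(\alpha)=-a(\alpha)$.
\end{fact}
The $\Sigma_k$ are integers, so by convexity this minimum is first attained at an index $k_0\leq a(\alpha)$. Since $\ord_\alpha\delta=a(\alpha)+\Sigma_\mu(\alpha)$, the second half of (iii) reads
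\begin{equation}\label{eq:sigma}
\Sigma_\mu(\alpha)\leq\mu-2a(\alpha)\qquad\text{for all imaginary }\alpha .
\end{equation}

\section{Cases when synchronizing feedback exists}\label{sec:positive}
In each construction $\Delta$ will factor as in Fact~\ref{fact:pr}, with one positive real function for each of $\mu$ channels.

\subsection{Dynamic feedback}
The next lemma is the sufficiency part of Theorem~\ref{thm:triple}.

\begin{lemma}\label{lem:dynamic}
Under (i)--(iii) there is a synchronizing law with $F$ Hurwitz.
\end{lemma}

\begin{proof}
If $\mu=0$, take $u_i=0$. Otherwise let $\Omega$ be the set of imaginary roots of $\chi_A\delta$.

For $1\leq k\leq\mu$ we first find a positive real $g_k$ whose imaginary poles are exactly $Z_k$ and which vanishes on $\Omega\setminus Z_k$ and at $\infty$. Mark $Z_k$ as poles and $\Omega\setminus Z_k$ as zeros. Between neighbours of the same kind, mark the midpoint as the other kind. If the outermost points are zeros, add a conjugate pair of poles beyond them. The ratio $h$ of monic polynomials with these interlacing zeros and poles has positive residues \cite{foster}. It is therefore positive real, and imaginary on the imaginary axis. Put
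\[
f(s)=\sum_{\alpha\in Z_k}\frac1{s-\alpha},\qquad \frac1{g_k}=\frac1h+\frac1{1+f}.
\]
Then $g_k$ is positive real, has poles on $Z_k$, and vanishes wherever $h$ does, including $\infty$. At every other imaginary point ${\rm Re}(1/g_k)=|1+f|^{-2}>0$, so there is no further imaginary pole.

Let $\sigma_k$ be the $k$th elementary symmetric function of $g_1,\ldots,g_\mu$. We claim that
\[
r_k:=\frac{\sigma_k}{d_1\cdots d_k}\in\mathcal S\qquad(1\leq k\leq\mu).
\]
At $\infty$ we have $\ord\sigma_k\geq k$, and $\Sigma_k=k$ by (ii). At a point of $\Cpb\setminus\Omega$ the $g_k$ are finite, and $\Sigma_0=\Sigma_\mu=0$ gives $\Sigma_k\leq0$. Now let $\alpha\in\Omega$ and $a=a(\alpha)$. There $a$ of the $g_k$ have a simple pole and the others vanish, so $\ord_\alpha\sigma_k\geq-a+|k-a|$. We must have $\Sigma_a=-a$. Otherwise $k_0<a$ and $\Sigma_a-\Sigma_{a-1}\geq1$, and convexity gives $\Sigma_\mu>-a+(\mu-a)$, contrary to \eqref{eq:sigma}. Convexity between the indices $0$, $a$ and $\mu$ now yields $\Sigma_k\leq-a+|k-a|$. This proves the claim.

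Let $\tilde R$ be zero outside its leading $\mu\times\mu$ block. Let that block have first row $(r_1,\ldots,r_\mu)$, entries $-1$ on the subdiagonal, and zeros elsewhere. Then $R:=M_2^{-1}\tilde RM_1^{-1}$ has entries in $\mathcal S$, so a minimal realization of it has $F$ Hurwitz. Expansion along the first row gives
\[
\det(I+\lambda PR)=\det(I+\lambda D\tilde R)=1+\sum_{k=1}^\mu\lambda^kd_1\cdots d_kr_k=\prod_{k=1}^\mu(1+\lambda g_k).
\]
By Fact~\ref{fact:pr}, $\Delta$ is stable.
\end{proof}

Sufficiency in Theorem~\ref{thm:main}(a) follows. Let $B=I$ and assume \eqref{eq:N}, so that (i) and (ii) hold. We may take $C$ of full row rank. Then $P$ has the polynomial right inverse $(sI-A)C^T(CC^T)^{-1}$, so no $d_k$ vanishes in $\Cpb$. Thus $\Sigma_k(\alpha)$ is nonincreasing in $k$, and $\Sigma_\mu(\alpha)=-a(\alpha)$ because $k_0\leq\mu$. Hence $\delta$ has no root in $\Cpb$, and (iii) holds.

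\subsection{Static feedback: adding one channel}
For the rest of this section $B=I$. By Lemma~\ref{lem:half}, a gain $L$ is synchronizing for $(C,A)$ exactly when $\det(sI-A+\lambda LC)$ is stable. We now give an identity that adds one factor to this polynomial.

Let $A$ act on $X$, and let $X'\subset X$ be a real invariant subspace. Suppose that the eigenvalues of $A$ on $X/X'$ are simple and imaginary, and call their set $Z$. Write $A'=A|_{X'}$. Let $C$ have $k$ rows, and let the real matrix $L'$ have $k-1$ columns, all in $X'$. For $\alpha\in Z$ the subspace $\mathcal H_\alpha=X'+(\alpha I-A)X$ is a hyperplane of $X$. Thus
\[
\R_\alpha=\begin{bmatrix}\alpha I-A&L'\\C&0\end{bmatrix}:\ X\oplus\Complex^{k-1}\to\mathcal H_\alpha\oplus\Complex^k
\]
maps between spaces of equal dimension. When it is injective we write
\[
\R_\alpha^{-1}=\begin{bmatrix}*&Y_\alpha\\N_\alpha&W_\alpha\end{bmatrix}.
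\]
Replacing $L'$ by $L'T$, with $T$ invertible, affects neither injectivity nor $Y_\alpha$.

\begin{lemma}\label{lem:step}
Suppose that $\R_\alpha$ is injective for all $\alpha\in Z$. Given $E\in\Real^{(k-1)\times k}$ and weights $\rho_\alpha>0$, put
\begin{equation}\label{eq:step}
L=L'E+\sum_{\alpha\in Z}\rho_\alpha Y_\alpha,\qquad
C'=EC|_{X'}+\sum_{\alpha\in Z}\rho_\alpha N_\alpha|_{X'} .
\end{equation}
If $L'$ is synchronizing for $(C',A')$, then $L$ is synchronizing for $(C,A)$.
\end{lemma}

\begin{proof}
The definition of the inverse gives
\[
CY_\alpha=I,\quad L'W_\alpha=(A-\alpha I)Y_\alpha,\quad N_\alpha L'=I,\quad W_\alpha C=N_\alpha(A-\alpha I).
\]
With $\Phi(s)=C(sI-A)^{-1}L'$ it follows that
\begin{align*}
\Phi W_\alpha&=-I_k+(s-\alpha)\,C(sI-A)^{-1}Y_\alpha,\\
W_\alpha\Phi&=-I_{k-1}+(s-\alpha)\,N_\alpha(sI-A')^{-1}L'.
\end{align*}
Put $g(s)=\sum_\alpha\rho_\alpha/(s-\alpha)$ and $W(s)=E+\sum_\alpha\rho_\alpha W_\alpha/(s-\alpha)$. Then
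\[
C(sI-A)^{-1}L=gI_k+\Phi W,\qquad C'(sI-A')^{-1}L'=gI_{k-1}+W\Phi .
\]
The matrix $\Phi W$ has the eigenvalues of $W\Phi$ and one additional zero. Therefore
\[
\det(sI-A+\lambda LC)=\Big[(1+\lambda g(s))\prod_{\alpha\in Z}(s-\alpha)\Big]\det(sI-A'+\lambda L'C').
\]
The bracket is stable by Fact~\ref{fact:pr}.
\end{proof}

Two things are needed to use the lemma. The maps $\R_\alpha$ must be injective, and since $C'$ depends on $L'$, a fixed point must be found.

\subsection{Output injective on generalized eigenspaces}
We first show that one mode can be removed from each eigenvalue without losing the hypothesis of Theorem~\ref{thm:main}(b).

\begin{lemma}\label{lem:reduce}
Let $Z$ be a nonempty conjugation-symmetric set of imaginary eigenvalues of $A$, with eigenvectors $v_\alpha$. Suppose that $C$ is injective on $V_\alpha$ for $\alpha\in Z$. Then there are a real row $c=wC$ with all $cv_\alpha\neq0$, and weights $\rho_\alpha>0$, with the following property. Put
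\[
\ell=\sum_{\alpha\in Z}\rho_\alpha\frac{v_\alpha}{cv_\alpha},\qquad
\hat A=\Big(I-\frac{\ell c}{c\ell}\Big)A\,\Big|_{\ker c}.
\]
For each $\alpha\in Z$, the generalized eigenspace of $\hat A$ at $\alpha$ has dimension $a(\alpha)-1$, and $C$ is injective on it.
\end{lemma}

\begin{proof}
Let $g(s)=c(sI-A)^{-1}\ell=\sum_\beta\rho_\beta/(s-\beta)$. Cramer's rule gives $\chi_{\hat A}=\chi_Ag/(c\ell)$, which proves the statement on dimensions.

Fix $\alpha\in Z$. The functions $\psi_\beta(s)=\rho_\beta/((s-\beta)g(s))$ are holomorphic at $\alpha$, so $\psi_\beta(A)$ is defined on $V_\alpha$. They sum to $1$, and $\psi_\beta(\alpha)=0$ for $\beta\neq\alpha$. For $x\in V_\alpha$ put
\[
\hat x=x-\sum_{\beta\in Z}\frac{c\,\psi_\beta(A)x}{cv_\beta}\,v_\beta .
\]
Then $c\hat x=0$ and $A\hat x-\widehat{Ax}=\big(c\,(1/g)(A)x\big)\ell$. Hence $\hat A\hat x=\widehat{Ax}$. The kernel of $x\mapsto\hat x$ is $\Complex v_\alpha$, so its image is the generalized eigenspace of $\hat A$ at $\alpha$.

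It remains to make $x\mapsto C\hat x$ have rank $a(\alpha)-1$. This map is rational in $(w,\rho)$, and it is defined whenever $\rho_\alpha\neq0$ and all $cv_\beta\neq0$. If the rank is attained at one such point, it is attained on a dense open set. Intersecting these sets over $\alpha$ will then finish the proof.

Take $\rho_\alpha=\rho_{\bar\alpha}=1$ and the other weights zero. Write $\equiv$ for equality modulo $Cv_\alpha$. Suppose that $C\hat x=0$ with $x\notin\Complex v_\alpha$. Injectivity gives $Cx\not\equiv0$. If $\alpha=0$ this contradicts $C\hat x\equiv Cx$. If $\alpha\neq0$, let $\psi(s)=\psi_{\bar\alpha}(s)=(s-\alpha)/(2s)$. After scaling $x$ we have
\[
Cx\equiv Cv_{\bar\alpha},\qquad wy=0,\quad\text{where } y:=C\big(\psi(A)x-v_{\bar\alpha}\big).
\]
The first relation determines $x$ modulo $v_\alpha$, independently of $w$. Since $\psi(A)v_\alpha=0$, the vector $y$ is independent of $w$ too. Moreover $y\equiv C(\psi(A)-I)x\not\equiv0$, because $\psi(A)-I$ is invertible on $V_\alpha$ and preserves $\Complex v_\alpha$. So no such $x$ exists once $wy\neq0$.
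\end{proof}

Now assume the hypotheses of Theorem~\ref{thm:main}(b). We use a gain with columns in $\sum_{\alpha\in Z_1}V_\alpha$. This subspace is then invariant under $A-\lambda LC$, and the quotient map is Hurwitz. So we may assume that all eigenvalues of $A$ are imaginary.

\begin{algorithm}\label{alg}
Let $A_0=A$ and $X_0=\{0\}$, and let $C_0$ and $L_0$ be empty. For $k=1,\ldots,\mu$ do the following.

\noindent
Step 1: Choose eigenvectors $v_\alpha$ of $A_{k-1}$ for $\alpha\in Z_k$. Apply Lemma~\ref{lem:reduce} to $A_{k-1}$, the restriction of $C$ to $\ker C_{k-1}$, and $Z_k$. Call the results $c_k=w_kC$, $\rho_{\alpha k}$, $\ell_k$ and $A_k$.

\noindent
Step 2: Append the row $c_k$ to $C_{k-1}$ to get $C_k$, and the column $\ell_k$ to $L_{k-1}$ to get $L_k$. Put $X_k=X_{k-1}+\spn\{v_\alpha:\alpha\in Z_k\}$.
\end{algorithm}
By Lemma~\ref{lem:reduce}, each $\alpha\in Z_k$ has multiplicity $a(\alpha)-k$ for $A_k$, and $C$ is injective on its generalized eigenspace. So the next step can always be carried out. The matrix $C_kL_k$ is triangular with positive diagonal. The operator $A_k$ acts on $\ker C_k$, and it is $A$ followed by the projection onto $\ker C_k$ along $\range L_k$.

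\begin{claim}\label{clm}
The subspace $X_k$ is $A$-invariant and contains $\range L_k$. The eigenvalues of $A$ on $X_k/X_{k-1}$ are simple and form the set $Z_k$. For $\alpha\in Z_k$, the map $\R_\alpha$ formed from $(X_k,X_{k-1},C_k,L_{k-1})$ is injective, and the last column of $Y_\alpha$ is $v_\alpha/(c_kv_\alpha)$.
\end{claim}

\begin{proof}
Assume the claim for smaller $k$. The subspace $M=X_{k-1}\cap\ker C_{k-1}$ is $A_{k-1}$-invariant. Inclusion identifies $\ker C_{k-1}/M$ with $\Complex^n/X_{k-1}$, and the map induced by $A_{k-1}$ with the one induced by $A$. On this quotient $\alpha\in Z_k$ has multiplicity $a(\alpha)-k+1$, which is its full multiplicity for $A_{k-1}$. So $\alpha$ is not an eigenvalue on $M$, and $v_\alpha\notin X_{k-1}$. Since $(A-\alpha I)v_\alpha\in\range L_{k-1}$, the first two assertions follow.

Let $x\in X_k$ satisfy $C_{k-1}x=0$ and $(\alpha I-A)x\in\range L_{k-1}$. Then $A_{k-1}x=\alpha x$ and $x\in M+\spn\{v_\beta\}$, so $x$ is a multiple of $v_\alpha$. The last assertion follows because $c_kv_\alpha\neq0$ and $L_{k-1}$ has full column rank.
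\end{proof}

Thus $L_k$ is what \eqref{eq:step} produces, after a rescaling of the last column, in the limit of small weights. The next lemma turns this limit into an exact solution. We write $C_k$ also for its restriction to $X_k$.

\begin{lemma}\label{lem:exact}
For $1\leq k\leq\mu$ and $\varepsilon>0$ there is a smooth map $\Lambda_k$, defined near $C_k$ on real $k$-row output maps of $X_k$, such that
\begin{itemize}
\item $\Lambda_k(\tilde C)$ is a synchronizing gain for $(\tilde C,A|_{X_k})$;
\item $|\Lambda_k(C_k)T-L_k|<\varepsilon$ for some invertible real $T$.
\end{itemize}
\end{lemma}

\begin{proof}
For $k=1$ take $\Lambda_1(\tilde C)=\sum_{\alpha\in Z_1}\rho_{\alpha1}v_\alpha/(\tilde Cv_\alpha)$ and use Fact~\ref{fact:pr}.

Let $k\geq2$. Regard $\R_\alpha$, $Y_\alpha$ and $N_\alpha$ as functions of the output map and of $L'$, for the fixed spaces $X_k$ and $X_{k-1}$. By Claim~\ref{clm} and induction, we can choose $\Lambda_{k-1}$ and $T'$ so that $L^*:=\Lambda_{k-1}(C_{k-1})$ has two properties. First, all $\R_\alpha(C_k,L^*)$ are injective. Second,
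\begin{equation}\label{eq:close}
\Big|\Big[\,L^*T'\ \ \sum_{\alpha\in Z_k}\rho_{\alpha k}Y_\alpha(C_k,L^*)e_k\,\Big]-L_k\Big|<\varepsilon/2,
\end{equation}
where $e_k$ is the last unit vector.

Take $E=[I_{k-1}\ 0]$ and consider the equation
\[
C'=E\tilde C|_{X_{k-1}}+t\sum_{\alpha\in Z_k}\rho_{\alpha k}\,N_\alpha\big(\tilde C,\Lambda_{k-1}(C')\big)\big|_{X_{k-1}} .
\]
At $(\tilde C,t)=(C_k,0)$ it has the solution $C'=C_{k-1}$, and the right side does not depend on $C'$. The implicit function theorem gives a smooth real solution $C'(\tilde C,t)$ nearby. With $L'=\Lambda_{k-1}(C'(\tilde C,t))$ put
\[
L(\tilde C,t)=L'E+t\sum_{\alpha\in Z_k}\rho_{\alpha k}Y_\alpha(\tilde C,L').
\]
For $t>0$ this gain is synchronizing, by Lemma~\ref{lem:step}. As $t\to0$, the matrix $L(C_k,t)\diag(T',1/t)$ tends to the bracketed matrix in \eqref{eq:close}. So $\Lambda_k=L(\cdot,t)$ works for small $t>0$.
\end{proof}

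We have $X_\mu=\Complex^n$, and $C_\mu=QC$ for a real matrix $Q$. Hence $\Lambda_\mu(C_\mu)Q$ is synchronizing for $(C,A)$, which proves Theorem~\ref{thm:main}(b).

If $m\geq\mu$, injectivity on $V_\alpha$ fails only on a proper algebraic subset of $\Real^{m\times n}$. This proves the second half of Theorem~\ref{thm:main}(c). The first half will follow from (a).

\subsection{Multiplicity two}
When $C$ is not injective on $V_\alpha$, the missing rank can sometimes be borrowed from other modes. For $\mu\leq1$, condition \eqref{eq:N} already implies the hypothesis of (b). The next lemma therefore completes the sufficiency part of Theorem~\ref{thm:main}(d).

\begin{lemma}\label{lem:two}
If $\mu=2$ and \eqref{eq:N} and \eqref{eq:two} hold, then $(C,A)$ is synchronizable.
\end{lemma}

\begin{proof}
Multiplying $C$ by a generic real $2\times m$ matrix preserves the hypotheses, so let $m=2$. Choose one eigenvector $v_\beta$ for each $\beta\in Z_1$. If $\beta$ has a two-dimensional eigenspace, choose $v_\beta$ so that $Cv_\beta$ is not parallel to $Cv_\alpha$ for any $\alpha\in Z_2$ with a single Jordan block. Put $X'=S+\spn\{v_\beta\}$. The eigenvalues of $A$ on $\Complex^n/X'$ are simple and form the set $Z_2$. Also $\dim C(X'+V_\alpha)=2$ for all $\alpha\in Z_2$.

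For each $\alpha\in Z_2$ there are rows $\eta_\alpha$ and $\phi_\alpha$ with
\begin{equation}\label{eq:eta}
\eta_\alpha(A-\alpha I)=\phi_\alpha C,\qquad \eta_\alpha|_{X'}\neq0 .
\end{equation}
If the eigenspace is two-dimensional, take $\phi_\alpha=0$ and a left eigenvector with $\eta_\alpha v_\alpha=1$. Otherwise take $\phi_\alpha\neq0$ with $\phi_\alpha Cv_\alpha=0$, which makes the equation solvable. If $\eta_\alpha$ vanished on $X'$, then $\phi_\alpha C$ would vanish on $X'+V_\alpha$, which is impossible.

Let $L'=\ell\in X'$ be a column with $\eta_\alpha\ell\neq0$. Since $[\eta_\alpha\ \phi_\alpha]\R_\alpha=[0\ \ \eta_\alpha\ell]$ and $(C,A)$ is detectable, $\R_\alpha$ is injective and $N_\alpha=\eta_\alpha/(\eta_\alpha\ell)$. By Lemma~\ref{lem:step} it suffices to find $c=EC$, numbers $\tau_\alpha$, and a synchronizing gain $\ell$ for $(c'|_{X'},A')$, such that
\begin{equation}\label{eq:goal}
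c'=c+\sum_{\alpha\in Z_2}\tau_\alpha\eta_\alpha,\qquad \rho_\alpha:=\tau_\alpha\,\eta_\alpha\ell>0 .
\end{equation}

For $\ell$ we use the gain of \cite[Algorithm~1]{tuna}, extended to the stable modes. Let the columns of the real matrix $J$ be a basis of $S$, with $AJ=JA_s$. Put
\[
\ell=\Theta c'^{\,T},\qquad \Theta=\sum_{\beta\in Z_1}\theta_\beta v_\beta v_\beta^H+J\Theta_sJ^T,
\]
where $\theta_\beta>0$, $\Theta_s=\Theta_s^T>0$ and $A_s\Theta_s+\Theta_sA_s^T<0$. Then $c'(sI-A)^{-1}\ell$ is positive real, with residue $\theta_\beta|c'v_\beta|^2$ at $\beta$. So $\ell$ is synchronizing for $(c'|_{X'},A')$ whenever all $c'v_\beta\neq0$.

We claim that for $\alpha\in Z_2\setminus\{0\}$ the number $\eta_\alpha\Theta c^T$ does not vanish identically in $(E,\Theta)$. Suppose that it does, and drop the subscript on $\eta_\alpha$ and $\phi_\alpha$. By linearity in $\Theta$, the stable part and each conjugate pair contribute zero separately. If $CJ\neq0$, varying $\Theta_s$ gives $\eta J=0$. If $CJ=0$, the same follows from \eqref{eq:eta}. For each $\beta$ and all $E$ we have
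\[
(\eta v_\beta)(cv_{\bar\beta})+(\eta v_{\bar\beta})(cv_\beta)=0 .
\]
If $Cv_\beta$ and $Cv_{\bar\beta}$ are independent, then $\eta v_\beta=\eta v_{\bar\beta}=0$. Otherwise scale $v_\beta$ so that $Cv_\beta$ is real, which gives $\eta v_\beta+\eta v_{\bar\beta}=0$. By \eqref{eq:eta},
\[
(\beta-\alpha)\,\eta v_\beta=\phi Cv_\beta=(-\beta-\alpha)\,\eta v_{\bar\beta}.
\]
Together these give $2\alpha\,\eta v_\beta=0$. Hence $\eta$ vanishes on $X'$, a contradiction. This proves the claim.

Put $c^*=c+\tau_0\eta_0$ with $\tau_0$ real if $0\in Z_2$, and $c^*=c$ otherwise. Consider the conditions
\[
\tau_0\,\eta_0\Theta c^{*T}>0,\qquad c^*v_\beta\neq0\ \ (\beta\in Z_1),\qquad \eta_\alpha\Theta c^{*T}\neq0\ \ (\alpha\in Z_2\setminus\{0\}),
\]
the first being omitted if $0\notin Z_2$. The first holds for large $|\tau_0|$, since $\eta_0\Theta\eta_0^T>0$. It thus defines a nonempty open set of parameters $(E,\tau_0,\Theta)$. Each of the others excludes the zeros of a polynomial that is nonzero already at $\tau_0=0$. So all the conditions can be met at once.

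Finally, for small $\kappa>0$ the linear equation
\[
c'=c^*+\kappa\sum_{\alpha\in Z_2\setminus\{0\}}\overline{\eta_\alpha\Theta c'^{\,T}}\;\eta_\alpha
\]
has a real solution close to $c^*$, for which the same conditions hold. Then \eqref{eq:goal} is satisfied, with $\rho_\alpha=\kappa|\eta_\alpha\ell|^2$ for $\alpha\neq0$.
\end{proof}

\section{Cases when no synchronizing feedback exists}\label{sec:negative}
The first lemma completes Theorem~\ref{thm:triple}. With $B=I$ it also completes Theorem~\ref{thm:main}(a) and (c).

\begin{lemma}\label{lem:nec}
If the polynomial $\Delta$ in \eqref{eq:Delta} is stable, then (i)--(iii) hold. Moreover, the imaginary poles of the trace of $PR$ are simple.
\end{lemma}

\begin{proof}
At $\lambda=1$ the law stabilizes $(A,B,C)$ by output feedback. This gives stabilizability and detectability. Letting $\lambda\to0^+$ shows that $A$ and $F$ have no eigenvalue in $\Cp$. Thus (i) holds.

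Let $r$ be the degree of $\Delta$ in $\lambda$, and write
\[
\det(I+\lambda PR)=\prod_{i=1}^r\big(1+\lambda\varphi_i(s)\big).
\]
The $\varphi_i$ are branches of algebraic functions, namely the eigenvalues of $PR$ that are not identically zero. The coefficient of $\lambda^r$ in $\Delta$ is the limit of $\lambda^{-r}\Delta$ as $\lambda\to+\infty$. By Hurwitz's theorem it has no root in $\Cp$. So on $\Cp$ the $\varphi_i$ are finite and nonzero, and stability gives ${\rm Re}\,\varphi_i\geq0$.

Near an imaginary $\alpha$, each branch has a Puiseux expansion with leading term a multiple of $(s-\alpha)^\theta$. On small half circles in $\Cp$ the argument of this term sweeps an interval of length $\pi|\theta|$. Hence $|\theta|\leq1$. The same holds at $\infty$. In particular the trace $\sum_i\varphi_i$ has only simple imaginary poles. If $\mu=0$, nothing remains to be proved.

Fix an imaginary $\alpha$, and put $a=a(\alpha)$ and $b=\ord_\alpha\chi_F$. For generic $\lambda\in\Cp$, the factor $1+\lambda\varphi_i$ has order $\min(0,\ord_\alpha\varphi_i)$. Since $\Delta(\alpha,\lambda)\neq0$, the negative orders among the $\varphi_i$ add up to $-(a+b)$. Their number $t$ therefore satisfies $a+b\leq t\leq r$. It follows that $r\geq\mu$. So $P(s)$ has rank at least $\mu$ throughout $\Cp$, and $\delta$ has no root there.

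A product of $k$ of the $\varphi_i$ is an eigenvalue of the $k$th compound matrix of $PR$. That matrix is the product of the compounds of $P$ and $R$, and every minor of $R$ has order at least $-b$ at $\alpha$. Hence the orders of any $k$ branches add up to at least $\Sigma_k(\alpha)-b$. If $t\leq\mu$, take the $t$ branches of negative order and $\mu-t$ others. This gives
\[
\Sigma_\mu(\alpha)-b\leq-(a+b)+(\mu-t)\leq\mu-2(a+b),
\]
which implies \eqref{eq:sigma}. If $t>\mu$, the $t$ branches alone give $\Sigma_t(\alpha)\leq-a$. Since $k_0\leq\mu<t$, convexity gives $\Sigma_\mu(\alpha)\leq-a\leq\mu-2a$. Thus (iii) holds.

At $\infty$ the matrix $R$ is bounded, and the same reasoning gives $\Sigma_\mu(\infty)\leq\mu$. As $P(s)=CB/s+O(s^{-2})$, some $\mu\times\mu$ minor of $CB$ is nonzero. This is (ii).
\end{proof}

Static gains face a further obstruction, which completes Theorem~\ref{thm:main}(d).

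\begin{lemma}\label{lem:nec2}
If $\mu=2$ and $(C,A)$ is synchronizable, then \eqref{eq:two} holds.
\end{lemma}

\begin{proof}
Let $L$ be synchronizing, and suppose that $C(U+V_\alpha)$ is a line for some $\alpha\in Z_2$. By detectability this line is $CU$, so it is spanned by a real vector $y$. Also by detectability, each $\beta\in Z_2$ has a single Jordan block. Let $v_\beta$ and $\nu_\beta$ be its right and left eigenvectors. Then $U=\bigcap_{\beta\in Z_2}\ker\nu_\beta$.

The coefficient of $(s-\beta)^{-2}$ in the trace of $C(sI-A)^{-1}L$ is a nonzero multiple of $\nu_\beta LCv_\beta$. It vanishes by Lemma~\ref{lem:nec}. As $Cv_\beta$ is a nonzero multiple of $y$, we get $Ly\in U$. Hence the real subspace $U+V_\alpha+V_{\bar\alpha}$, which $C$ maps onto $\Complex y$, is invariant under both $A$ and $LC$. The restriction of $(C,A)$ to it is therefore synchronizable. But this restriction has an output map of rank one and a double imaginary eigenvalue, contrary to Theorem~\ref{thm:main}(a).
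\end{proof}

Two examples establish Theorem~\ref{thm:main}(e). The first is the sixth-order system
\[
\ddot q=0,\qquad (d^2/dt^2+1)^2r=0,\qquad y=(q+r,\ \dot q).
\]
It is observable and $\rank C=\mu=2$, so it admits a dynamic law. The second output vanishes on $U+V_j$, so \eqref{eq:two} fails and no static gain exists.

For the second example take
\[
A=\begin{bmatrix}0&1&0\\0&0&0\\0&0&-1\end{bmatrix},\qquad
C=\begin{bmatrix}1&0&0\\0&0&1\end{bmatrix},\qquad
L=\begin{bmatrix}2&1\\0&1\\-1&0\end{bmatrix}.
\]
Here $C$ is not injective on $V_0$, yet $\det(sI-A+\lambda LC)=(s+1)(s+\lambda)^2$ is stable. This pair is the counterexample of \cite[Thm.~1(f)]{tuna} together with a decoupled stable mode that is also measured.

\section{Dual problem}\label{sec:dual}
Let $C=I$ in \eqref{eq:array}, so that relative states are measured and the input is restricted by $B$. Transposition leaves $\Delta$ unchanged. As in \cite{tuna}, the problem is therefore the one already solved, for the pair $(B^T,A^T)$. All of Theorem~\ref{thm:main} carries over, and in particular we have the following.

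\begin{corollary}
The triple $(A,B,I)$ is dynamically synchronizable if and only if $(A,B)$ is stabilizable, $A$ has no eigenvalue in $\Cp$, and $\rank B\geq\mu$. If $A$ has no eigenvalue in $\Cp$, then almost every $B$ with at least $\mu$ columns admits a static synchronizing law.
\end{corollary}

\section{Conclusion}
We have determined which linear systems can be synchronized over all connected graphs by one dynamic linear law that uses only relative outputs. For fully actuated systems, the least number of outputs is the largest algebraic multiplicity $\mu$ of an imaginary eigenvalue, whether the law is dynamic or static. For static gains we have an exact criterion when $\mu\leq2$. When $\mu\geq3$, the pairs that satisfy \eqref{eq:N} but not the hypothesis of Theorem~\ref{thm:main}(b) remain unclassified. For fixed $A$ and $m$ they lie in a proper algebraic set of output matrices.

\end{document}
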